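\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Scattering multiplicity]{Scattering multiplicity in Newton's $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scattering solution of the Newtonian $N$-body problem joins a set of
incoming velocities to a set of outgoing velocities. We study whether the
number of orbits with the same incoming and outgoing velocities is finite.
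For $N\ge4$, arbitrary masses and any dimension $d\ge2$, we show that this
number is infinite on an open set of velocities. The orbits are labeled by
the winding numbers of a temporary binary, measured along a Kepler reference
motion. For three bodies in space we prove that the number is finite almost
everywhere. In $\R^3$, generic finiteness therefore holds exactly when $N\le3$.
\end{abstract}

\maketitle

\section{Introduction}

The Newtonian $N$-body problem describes point masses $m_1,\dots,m_N>0$ that
move in $\R^d$, $d\ge2$, according to
\begin{equation}\label{eq/newton}
\ddot q_i=\sum_{k\ne i}m_k\,f(q_k-q_i),\qquad f(x)=\frac{x}{|x|^3}.
\end{equation}
In a \textit{scattering} (or \textit{bi-hyperbolic}) solution the bodies
arrive from infinity with pairwise distinct velocities $a=(a_1,\dots,a_N)$ and
leave with pairwise distinct velocities $b=(b_1,\dots,b_N)$. For $N=2$ the
passage from $a$ to $b$ is described by Rutherford's formula.

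The study of such solutions for $N\ge3$ goes back to Chazy \cite{Chazy}.
Maderna and Venturelli \cite{MV} showed that every configuration can be joined
to every outgoing velocity; see also \cite{PT}. The problem with data at both
ends is much less understood. It is the subject of the open questions that
close \cite{MV}, of \cite{DMMY}, and of the last of the four questions in
\cite{Montgomery}. There are two basic problems:
\begin{itemize}
\item which pairs $(a,b)$ are joined by a scattering orbit;
\item whether the number of orbits joining a given pair is finite.
\end{itemize}
Most work concerns the first one. Duignan, Moeckel, Montgomery and Yu
\cite{DMMY} proved that for generic $a$ the attainable $b$ form a set with
non-empty interior. Moeckel \cite{Moeckel26} has studied the isosceles
three-body problem. Lie and Yu \cite{LieYu} have treated planar problems with
strong forces, by means of braid constraints.

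This paper is about the second problem. A pair with a continuous symmetry may
be joined by a family of congruent orbits, so the question should be asked
modulo isometries, or for generic pairs. There are reasons to expect a positive
answer. The orbits and the admissible pairs form manifolds of equal dimension.
Moreover, the usual source of infinitely many scattering orbits, a bounded
orbit near which a particle can linger \cite{KleinKnauf}, is absent at positive
energy. We will show that the answer is nevertheless negative for every $N\ge4$
and all masses, on an open set of pairs (Theorem~\ref{theorem/main}). For three
bodies in $\R^3$ it is positive for almost every pair
(Theorem~\ref{theorem/three}). To our knowledge, no result of either kind was
known for any $N\ge3$.

Our construction loosely resembles an idea of Martynchuk, Dullin, Efstathiou and Waalkens
\cite{MDEW}. In Euler's two-center problem they fix the values of the
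integrals, compare the scattering with a Kepler \textit{reference} flow, and
extract an integer from the ambiguity of an angle. Here the asymptotic
velocities take the place of the integrals. The reference motion is that of a
Kepler pair which is bound, perturbed and finally broken up by the other bodies.
Prescribing $(a,b)$ locally fixes all ellipses of this motion, but it fixes the
angle swept on each of them only modulo a full turn. We prove that every
positive choice of the numbers of turns is realized by a true solution.

Our ingredients have a history. Capture goes back to the work surveyed in
\cite{Alekseev}, and the impulse approximation for binaries is standard in
stellar dynamics \cite{Heggie}. Chains of Kepler arcs appear in the theory of
second species solutions \cite{BM}. Binaries visited by a fast body drive the
non-collision singularities of \cite{Gerver,Xue}. For three bodies we use the
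point billiards of \cite{FKM} and McGehee's blow-up \cite{McGehee}.

Section~\ref{sec/prelim} fixes the notation, and Section~\ref{sec/reference}
introduces the reference system. Four or more bodies are treated in
Section~\ref{sec/four} and three bodies in Section~\ref{sec/three}.
Section~\ref{sec/discussion} lists what remains open. Two technical lemmas are
proved in the Appendix.

\section{Preliminaries}\label{sec/prelim}

Let $\Omega\subset(\R^d)^N$ be the set of $N$-tuples with pairwise distinct
entries. We use the mass norm $\|q\|^2=\sum m_i|q_i|^2$.

\subsection{Asymptotic states}

\begin{definition}
A solution $q\colon\R\to\Omega$ of Eq.~\eqref{eq/newton} is a
\textit{scattering solution from $a$ to $b$} if
$$a=\lim_{t\to-\infty}\dot q(t)\in\Omega\quad\text{and}\quad
b=\lim_{t\to+\infty}\dot q(t)\in\Omega.$$
A \textit{scattering orbit} is such a solution up to translations of time and
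space. Its \textit{size} is $\min_t\max_{i,k}|q_i(t)-q_k(t)|$.
\end{definition}

By conservation of momentum and energy, $(a,b)$ belongs to
$$\mathcal S=\Big\{(a,b)\in\Omega\times\Omega \ \Big|\
\sum m_ia_i=\sum m_ib_i,\ \|a\|=\|b\|\Big\}.$$
For $h>0$ let $\mathcal S_h\subset\mathcal S$ be given by $\sum m_ia_i=0$ and
$\|a\|^2=2h$. It is open in a product of two spheres of dimension $d(N-1)-1$.
Galilean boosts and the scalings $q(t)\mapsto\lambda^{-2}q(\lambda^3t)$ identify
$\mathcal S$ with $\mathcal S_h\times\R^d\times\R_+$ and preserve the number of
orbits. We may therefore pass freely between $\mathcal S$ and $\mathcal S_h$.

\subsection{The limit shape map}\label{subsection/limit}

The initial states whose solutions have a limit $b\in\Omega$ form an open set,
on which $b$ is an analytic function \cite{Chazy,DMMY}. The same holds for $a$.
Thus the scattering orbits with zero momentum and energy $h$ form a manifold of
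the same dimension as $\mathcal S_h$, and $q\mapsto(a,b)$ is a smooth map. Up to
the sign of $a$, it is the \textit{limit shape map} of \cite{MV}. By Sard's
theorem, for almost every pair all orbits joining it are non-degenerate, and in
particular isolated.

\section{The reference system}\label{sec/reference}

In this section and the next one, $N\ge4$ and $K=N-2$. By a choice of units
$m_1+m_2=1$. The reference flow is then the Kepler flow of $x=q_1-q_2$,
$$\ddot x=-f(x),\qquad H=\tfrac12|\dot x|^2-|x|^{-1}.$$
Fix orthonormal vectors $\br,\bt\in\R^d$. For $\xi\in\R^d$ we write
$\xi=\xi^r\br+\xi^\perp$ with $\xi^\perp\perp\br$.

\subsection{Ellipses and hyperbolas}

Let $\zeta$ be a point of a Kepler orbit with $H<0$ and non-zero angular
momentum. All nearby orbits are periodic, with period $\Pi=2\pi(-2H)^{-3/2}$. A
small transversal through $\zeta$ thus gives coordinates
$(I,\theta)\in\R^{2d-1}\times\R/\mathbb Z$ near the whole orbit, such that
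$$\dot I=0,\qquad\dot\theta=1/\Pi(I),\qquad\theta(\zeta)=0.$$

For $\zeta$ near $\zeta^\pm=(\br,\pm5\br)$, let $\beta^\pm(\zeta)$ be the limit
of the Kepler velocity as $t\to\pm\infty$.

\begin{lemma}\label{lemma/escape}
The maps $\beta^\pm$ are well defined and of class $C^1$, and the following
holds.
\begin{itemize}
\item[(1)] If $\ddot x=-f(x)+g(t)$ starts at $\zeta$ and $\int|g|<1$, then
$x^r\ge\frac12+|t|$ and $|\dot x|\le9$ for $\pm t\ge0$. The limit of $\dot x$
tends to $\beta^\pm(\zeta)$ as $\int|g|\to0$, uniformly in $\zeta$.
\item[(2)] There is $\kappa>0$ such that
$$\ker d\beta^\pm(\zeta^\pm)=\{(\xi,\eta)\mid dH(\xi,\eta)=0,\
\eta^\perp=\pm\kappa\xi^\perp\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
By time reversal it suffices to take the sign $+$. Initially $x^r>\frac12$,
$\dot x^r>4$ and $|\dot x|<6$. As long as $x^r\ge\frac12+t$, we have
$\int|f(x)|\le2$, so the velocity has changed by less than $3$. Hence
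$\dot x^r>1$ and the inequality persists. After time $t$ the Kepler force
changes the velocity by at most $1/t$. Together with continuous dependence on
$[0,t]$, this gives (1).

In the variational equation $\ddot\xi=-Df(x)\xi$ the coefficient is
$O((1+t)^{-3})$. By Gronwall's inequality $\xi=O(1+t)$, so $\dot\xi(t)$
converges uniformly in $\zeta$. Thus $\beta^+$ is $C^1$ and
$d\beta^+=\lim\dot\xi(t)$.

Along the radial orbit $x=\varrho(t)\br$ the components of $\xi$ decouple. Since
$|\beta^+|^2=2H$, the radial component of $d\beta^+$ vanishes exactly when
$dH=0$. Each transverse component solves $\ddot y=-y/\varrho^3$. One solution is
$\varrho$, whose limit slope is not zero. Another one is
$y=\varrho\int_t^\infty\varrho^{-2}$. It is positive and strictly concave, with
limit slope zero. Hence (2) holds with $\kappa=\dot y(0)/y(0)>0$.
\end{proof}

\subsection{The reference motion}

Put $v_0=-5\br$ and $v_K=5\br$. Let $v_1,\dots,v_{K-1}$ be vectors close to
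$\bt$ in the plane spanned by $\br$ and $\bt$, and let $w_j=v_j-v_{j-1}$. Denote
by $\Gamma_j$, $1\le j<K$, the Kepler ellipse through $(\br,v_j)$. Let
$(I_j,\theta_j)$ be the above coordinates based at this point, and let
$\Pi_j\in(6,7)$ be the period.

The reference motion is the following. The pair comes in radially, with its
center of mass at rest. It then receives $K$ kicks, all at the point $x=\br$.
The $j$-th kick adds $w_j$ to the velocity of body $1$. Between the kicks the
pair makes some full turns on $\Gamma_1,\dots,\Gamma_{K-1}$, and after the last
kick it escapes radially. Let $a_1^0,a_2^0$ and $b_1^0,b_2^0$ be the asymptotic
velocities of the two bodies in this motion.

Choose unit vectors $e_j\perp w_j$ in the plane of $\br$ and $\bt$. The $j$-th
kick will be caused by a fast body moving in the direction $e_j$. We vary the
state $\zeta_j=(x_j,p_j)$ before the kick, and the kick $\omega_j$ itself within
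the hyperplane $e_j^\perp\subset\R^d$. Write
$$X=(\zeta_1,\dots,\zeta_K,\omega_1,\dots,\omega_K),\qquad
\zeta_j'=(x_j,p_j+\omega_j).$$
The reference motion is the point $X^0$ with $\zeta_j=(\br,v_{j-1})$ and
$\omega_j=w_j$. The energy that the pair gains in the $j$-th kick is
$$E_j(X)=m_1\Big(m_2p_j+m_1\sum_{i<j}\omega_i+\tfrac12\omega_j\Big)
\cdot\omega_j.$$

\begin{definition}
The \textit{matching map} is defined near $X^0$ by
$$F(X)=\Big(\beta^-(\zeta_1),\ \beta^+(\zeta_K'),\ (\omega_j)_{j\le K},\
(E_j(X))_{j<K},\ \big(I_j(\zeta_j')-I_j(\zeta_{j+1})\big)_{j<K}\Big).$$
\end{definition}

Its source and target both have dimension $(3d-1)K$. The angles $\theta_j$ do
not enter $F$.

\begin{proposition}\label{prop/nondeg}
The vectors $v_j$ can be chosen so that $\br,e_1,\dots,e_K$ are pairwise
non-parallel and $dF(X^0)$ is invertible.
\end{proposition}

\begin{proof}
A vector in the kernel does not change $\omega_j$. Let $(\xi_j,\eta_j)$ be its
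$\zeta_j$-component. The kernel of $dI_j$ is spanned by the Kepler vector field
$(v_j,-\br)$. By Lemma~\ref{lemma/escape}, there are numbers $\tau_j$ such that
\begin{gather}
(\xi_{j+1},\eta_{j+1})=(\xi_j,\eta_j)+\tau_j(v_j,-\br),\qquad
w_j\cdot\eta_j=0\qquad(j<K),\label{eq/lin1}\\
v_0\cdot\eta_1+\xi_1^r=0,\qquad\eta_1^\perp=-\kappa\xi_1^\perp,\label{eq/lin2}\\
v_K\cdot\eta_K+\xi_K^r=0,\qquad\eta_K^\perp=\kappa\xi_K^\perp.\label{eq/lin3}
\end{gather}
By induction, Eqs.~\eqref{eq/lin1} and \eqref{eq/lin2} give
$v_{j-1}\cdot\eta_j+\xi_j^r=0$ for all $j$. Comparing with Eq.~\eqref{eq/lin3}
we get $w_K\cdot\eta_K=0$ as well.

First take $v_j=\bt+\sigma_j\br$, $1\le j<K$, with small distinct numbers
$\sigma_j$, and put $\tau=\sum\tau_j$. All $\eta_j^\perp$ are equal and
$\xi_K^\perp-\xi_1^\perp=\tau\bt$. Hence $\eta_j^\perp=\frac12\kappa\tau\bt$.
The equations $w_1\cdot\eta_1=w_K\cdot\eta_K=0$ now read
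$$(5+\sigma_1)\eta_1^r=-\tfrac12\kappa\tau,\qquad
(5-\sigma_{K-1})\eta_K^r=\tfrac12\kappa\tau.$$
So $\eta_K^r-\eta_1^r$ is a positive multiple of $\tau$. By Eq.~\eqref{eq/lin1}
it also equals $-\tau$. Therefore $\tau=0$, $\eta_1=\eta_K=0$ and all
$\eta_j^\perp$ vanish. For $1<j<K$ the vector $w_j$ is a non-zero multiple of
$\br$, so $\eta_j=0$ too. Then all $\tau_j$ vanish, $\xi_1=0$ by
Eq.~\eqref{eq/lin2}, and the kernel is trivial.

For this choice $w_j\cdot\br\ne0$, so no $e_j$ is parallel to $\br$. Both
properties survive a small change of $v_1,\dots,v_{K-1}$. For $K=2$ the vectors
$w_1,w_2$ are already non-parallel. For $K\ge3$ any two of the $w_j$ can be
varied independently, so a generic small change makes them pairwise
non-parallel.
\end{proof}

We fix such a choice from now on.

\section{Scattering of four or more bodies}\label{sec/four}

The main result of the paper is the following.

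\begin{theorem}\label{theorem/main}
Let $N\ge4$, $d\ge2$ and $h>0$, and let the masses be arbitrary. There is a
non-empty open set $\mathcal U\subset\mathcal S_h$ with the following property.
For every $(a,b)\in\mathcal U$ and every vector $n=(n_1,\dots,n_{N-3})$ of
positive integers there is a scattering orbit $\gamma_n$ from $a$ to $b$. The
orbits $\gamma_n$ are pairwise distinct, and infinitely many of them are
pairwise non-congruent. For large $R$, at least $cR^{N-3}$ of them have size at
most $R$, where $c=c(a,b)>0$.
\end{theorem}

It is enough to find such an open set in $\mathcal S$. The orbit $\gamma_n$ will
follow the reference motion and make $n_j$ turns along $\Gamma_j$.

\subsection{The asymptotic states}

For $1\le j\le K$ write $M_j=m_{j+2}$, $A_j=a_{j+2}$, $B_j=b_{j+2}$ and
$$W_j=\frac{M_j}{m_1}(A_j-B_j),\qquad D_j=\frac{M_j}{2}(|A_j|^2-|B_j|^2).$$
For small $\delta,\eps>0$ let $\mathcal U\subset\mathcal S$ be the open set
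given by
\begin{gather*}
|a_i-a_i^0|<\delta,\quad|b_i-b_i^0|<\delta\qquad(i=1,2),\\
|\eps A_j-e_j|<\delta/2,\quad|W_j-w_j|<\delta,\quad
|D_j-E_j(X^0)|<\delta\qquad(j\le K).
\end{gather*}
It is not empty when $\eps$ is small compared with $\delta$. Indeed, take
$a_i=a_i^0$ and $b_i=b_i^0$ for $i=1,2$, and
$$A_j=e_j/\eps+\lambda_jw_j,\qquad B_j=A_j-(m_1/M_j)w_j.$$
Since $e_j\perp w_j$, the equation $D_j=E_j(X^0)$ has a solution $\lambda_j$
that is independent of $\eps$. The fast bodies then lose exactly the momentum
and energy that the reference pair gains, so $(a,b)\in\mathcal S$.

Let $\pi_j$ be the orthogonal projection onto $e_j^\perp$. For
$(a,b)\in\mathcal U$ we put
\begin{equation}\label{eq/target}
Y^*=\big(a_1-a_2,\ b_1-b_2,\ (\pi_jW_j)_{j\le K},\ (D_j)_{j<K},\ 0\big)
=F(X^0)+O(\delta).
\end{equation}

\subsection{Trial motions}

Over long times the solutions depend very sensitively on their initial states.
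We avoid this difficulty by treating the paths of the fast bodies
\textit{relative to body} $1$ as unknowns.

Fix $(a,b)\in\mathcal U$ and $n$. Let $\mathcal B$ be a small closed ball
centered at $F(X^0)$, on which the local inverse $F^{-1}$ is defined. Let
$\mathcal Z_j$ be the set of Lipschitz maps $Z_j\colon\R\to\R^d$ with $Z_j(0)=0$
and $|\dot Z_j-e_j|\le\delta$ almost everywhere. With the topology of locally
uniform convergence,
$$\mathcal K=\mathcal B\times\prod_{j<K}\big[\tfrac12n_j\Pi_j,\,2n_j\Pi_j\big]
\times\prod_{j\le K}\mathcal Z_j$$
is a compact convex set.

Let $(Y,T,Z)\in\mathcal K$, and let $\zeta_j,\omega_j$ be the components of
$X=F^{-1}(Y)$. Put $t_1=0$ and $t_{j+1}=t_j+T_j$. Let $s_j=(t_j+t_{j+1})/2$ for
$1\le j<K$, with $s_0=-\infty$ and $s_K=+\infty$. The trial path of
$q_{j+2}-q_1$ is
$$z_j(t)=\eps\rho_j+\eps^{-1}Z_j(t-t_j),\qquad
\rho_j=2M_j\,\omega_j/|\omega_j|^2.$$
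On each interval $(s_{j-1},s_j)$ we solve
\begin{equation}\label{eq/pair}
\ddot x=-f(x)+\sum_kM_k\big(f(z_k)-f(z_k+x)\big),\qquad
(x,\dot x)(t_j-\sqrt\eps)=\zeta_j.
\end{equation}
This gives a function $(x,\dot x)$ on $\R$, which may jump at the points $s_j$.
Next put
$$G_j=m_1f(z_j)+m_2f(z_j+x),\qquad R_j=\sum_{k\ne j}M_kf(z_k-z_j),$$
and define the trial velocities
\begin{gather*}
u(t)=m_1a_1+m_2a_2+\int_{-\infty}^t\sum_kM_kG_k,\qquad
u_1=u+m_2\dot x,\quad u_2=u-m_1\dot x,\\
V_j(t)=A_j+\int_{-\infty}^t(R_j-G_j).
\end{gather*}
The trial transfers of momentum and energy are
\begin{gather*}
\widetilde W_j=\frac{M_j}{m_1}\big(A_j-V_j(+\infty)\big),\\
\widetilde E_j=M_j\int_\R\big(m_1u_1\cdot f(z_j)+m_2u_2\cdot f(z_j+x)
-V_j\cdot R_j\big)\,dt.
\end{gather*}
Evaluating $I_j$ along $(x,\dot x)$, we form the analogue of the matching map,
$$\widetilde F=\Big(\dot x(-\infty),\ \dot x(+\infty),\
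(\pi_j\widetilde W_j)_{j\le K},\ (\widetilde E_j)_{j<K},\
\big(I_j(s_j-0)-I_j(s_j+0)\big)_{j<K}\Big).$$

Finally, we lift the angle $\theta_j$ to $\R$. On $[t_j+\sqrt\eps,s_j)$ we take
the lift that starts near $0$, and on $(s_j,t_{j+1}-\sqrt\eps]$ the lift that
ends near $0$. The \textit{winding} of the $j$-th arc is
$$\Theta_j=\theta_j(s_j-0)-\theta_j(s_j+0).$$

\begin{lemma}\label{lemma/estimates}
Let $\mathcal B$ be sufficiently small. For all small $\delta$ and $\eps$ the
above objects are well defined, and $x$, $z_j$, $z_j+x$ and $z_k-z_j$
\textup{(}$k\ne j$\textup{)} never vanish. The quantities $\widetilde F$,
$\Theta_j$ and $\int_{t_j}^{t_j+t}(V_j-u_1)$ are continuous on $\mathcal K$, and
$$|V_j-A_j|+|u_1|\le C,\qquad|T_j-\Pi_j\Theta_j|\le T_j/4,\qquad
\widetilde F=Y+o(1)$$
as $\delta,\eps\to0$. The thresholds for $\delta$ and $\eps$, the constant $C$
and the error $o(1)$ are uniform in $n$, in $(a,b)\in\mathcal U$ and in
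$(Y,T,Z)\in\mathcal K$.
\end{lemma}

\begin{proof}
See Appendix~\ref{appendix/estimates}.
\end{proof}

\subsection{Scattering orbits}

\begin{proof}[Proof of Theorem~\ref{theorem/main}]
{\bf Step 1}, a fixed point. Define a map $(Y,T,Z)\mapsto(Y',T',Z')$ by
\begin{gather*}
Y'=Y-\widetilde F+Y^*,\qquad T_j'=n_j\Pi_j+T_j-\Pi_j\Theta_j,\\
Z_j'(t)=\eps\int_{t_j}^{t_j+t}(V_j-u_1).
\end{gather*}
We fix first $\mathcal B$, then $\delta$, and then $\eps$. By
Lemma~\ref{lemma/estimates} and Eq.~\eqref{eq/target}, this can be done
independently of $n$ and $(a,b)$ in such a way that $Y'\in\mathcal B$ and
$$|\dot Z_j'-e_j|\le\delta/2+C\eps\le\delta.$$
Also $|T_j'-n_j\Pi_j|\le T_j/4\le n_j\Pi_j/2$. So we have a continuous map of
$\mathcal K$ to itself; for $Z'$, pointwise continuity suffices because of the
Lipschitz bound. By the Schauder--Tychonoff theorem there is a fixed point. At
this point
$$\widetilde F=Y^*,\qquad\Theta_j=n_j,\qquad\dot z_j=V_j-u_1.$$

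{\bf Step 2}, the equations of motion. At $s_j$ the coordinate $I_j$ does not
jump, and the lift of $\theta_j$ jumps by an integer. Hence $(x,\dot x)$ is
continuous and solves the differential equation in \eqref{eq/pair} on all of
$\R$. Put
$$q_1(t)=\int_0^tu_1,\qquad q_2=q_1-x,\qquad q_{j+2}=q_1+z_j.$$
The velocities are $u_1$, $u_2$ and $V_j$. Differentiating them we get
\begin{gather*}
\ddot q_1=-m_2f(x)+\sum M_kf(z_k),\qquad
\ddot q_2=m_1f(x)+\sum M_kf(z_k+x),\\
\ddot q_{j+2}=R_j-G_j.
\end{gather*}
This is Eq.~\eqref{eq/newton}. There are no collisions, by
Lemma~\ref{lemma/estimates}. Since $\dot x(-\infty)=a_1-a_2$, the incoming
velocity is $a$.

{\bf Step 3}, the outgoing velocity. We have
$V_j=\dot z_j+u_1=(\dot z_j+\dot x)+u_2$. Moreover,
$\int_\R\dot z\cdot f(z)=0$ for every path $z$ that avoids the origin and tends
to infinity at both ends. Therefore
$$\frac{M_j}{2}\big(|A_j|^2-|V_j(+\infty)|^2\big)
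=M_j\int_\R V_j\cdot(G_j-R_j)=\widetilde E_j.$$
Let $j<K$. The vectors $V_j(+\infty)$ and $B_j$ have the same norm and the same
projection to $e_j^\perp$. Both have a positive $e_j$-component, so they are
equal.

For $j=K$ we know that $V_K(+\infty)=B_K+\lambda e_K$, with $\lambda$ bounded
independently of $\eps$. Put $\bar b=m_1b_1+m_2b_2$. Conservation of momentum
gives $u(+\infty)=\bar b-M_K\lambda e_K$. Since $\dot x(+\infty)=b_1-b_2$ and
$\|a\|=\|b\|$, conservation of energy becomes
$$\lambda\Big((B_K-\bar b)\cdot e_K+\tfrac12(1+M_K)\lambda\Big)=0.$$
The second factor is of order $1/\eps$. Hence $\lambda=0$, and the outgoing
velocity is $b$.

{\bf Step 4}, counting. The time $t_j$ is the only zero of the increasing
function $(q_{j+2}-q_1)\cdot e_j$. So the orbit determines the times $t_j$ up to
a common shift, and with them the windings $\Theta_j=n_j$. Thus the orbits
$\gamma_n$ are distinct.

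By Eq.~\eqref{eq/lower} below, $|q_{j+2}-q_1|$ attains its minimum only within
$O(\eps^2)$ of $t_j$. The delays between these minima are invariant under
isometries, and they are unbounded as $n$ varies. This gives infinitely many
congruence classes. Finally, at $t=0$ all mutual distances are at most
$C\eps^{-1}\sum n_j$, which proves the last claim.
\end{proof}

\begin{remark}
By Subsection~\ref{subsection/limit}, for almost every $(a,b)\in\mathcal U$ all
the orbits $\gamma_n$ are non-degenerate. In particular, the limit shape map is
not proper over any open subset of $\mathcal U$.
\end{remark}

\section{Scattering of three bodies}\label{sec/three}

The above construction needs one body to bind the pair and another one to break
it up. The next result shows that four bodies are indeed necessary in space.

\begin{theorem}\label{theorem/three}
Let $N=3$, $d=3$ and $h>0$, and let the masses be arbitrary. For almost every
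$(a,b)\in\mathcal S_h$ there are only finitely many scattering orbits from $a$
to $b$.
\end{theorem}

We take $h=1/2$ and work in the space $\mathbb E\simeq\R^6$ of configurations
with center of mass at the origin. Note that $\dim\mathcal S_h=10$. The
potential is $U=\sum_{i<k}m_im_k/|q_i-q_k|$. The collision set is
$\Delta=\Delta_1\cup\Delta_2\cup\Delta_3$. Under $\mathbb E=\R^2\otimes\R^3$ we
have $\Delta_i=\ell_i\otimes\R^3$, where $\ell_1,\ell_2,\ell_3$ are distinct and
pairwise non-orthogonal lines.

\subsection{Regularization and blow-up}\label{subsection/blowup}

We use four classical facts; see \cite{SM} for (F1), and
\cite{Chazy,SM,McGehee,Waldvogel,Moeckel83} for (F2) and (F3).

\smallskip
(F1) Binary collisions can be regularized. A regularized solution continues for
all time or until a triple collision. On compact time intervals the positions
depend continuously on the initial state. The time-$t$ map between
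collision-free states is analytic and symplectic. The function $\|q\|^2$ has
second derivative at least $4h$. Solutions with zero angular momentum are planar.

\smallskip
(F2) Put $r=\|q\|$, $s=q/r$ and $\sqrt r\,\dot q=\nu s+w$ with $w\perp s$. In the
time $\tau$ given by $dt=r^{3/2}d\tau$ the flow extends analytically to $r=0$,
and
$$r'=\nu r,\qquad s'=w,\qquad\nu'=\tfrac12\|w\|^2+rh,\qquad
\tfrac12(\nu^2+\|w\|^2)=U(s)+rh.$$
On $r=0$ this is the zero energy flow modulo scaling. The rest points have
$r=0$, $w=0$ and $\nu=\pm\sqrt{2U(s)}$, where $s$ is an equilateral triangle or
a collinear central configuration. The equilateral triangles form a manifold
$L\simeq SO(3)$, which is the non-degenerate minimum of $U$ on the sphere. We
denote the corresponding rest points by $L^\pm$, and their values of $\nu$ by
$\pm\nu_0$. The eigenvalues at such a point are $\nu$, in the $r$-direction, and
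the roots of $\lambda^2+\nu\lambda/2=\mu$. Here $\mu$ runs over the eigenvalues
of the Hessian of $U$ on the sphere, of which three vanish and two are positive.

\smallskip
(F3) A solution that ends in a triple collision converges to a rest point with
$\nu<0$. If this rest point is collinear, then so is the solution. A zero energy
solution that exists for all $t\ge0$ either has $r$ growing linearly in $t$, or
its coordinates $(s,\nu,w)$ approach the rest points with $\nu>0$.

\smallskip
(F4) By (F2), $L^\pm$ are normally hyperbolic manifolds of rest points. Their
stable and unstable manifolds are fibered by analytic manifolds $W^{s}(p)$ and
$W^{u}(p)$, $p\in L^\pm$. Let $\mathcal N$ be a small compact neighborhood of
$L^\pm$. If points converge to an interior point of $\mathcal N$ on the local
fiber $W^s(p)$, then the points at which their orbits first leave $\mathcal N$
accumulate only on $W^u(p)$; see \cite{Fenichel}.

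\smallskip
By (F2), for $p\in L^-$ the fiber $W^s(p)$ has dimension $3$, and $W^u(p)$ lies
in $r=0$. For $p\in L^+$ the roles are reversed, and all eigenvalues along
$W^s(p)$ are at most $-\nu_0/2$. The function $\nu$ is non-decreasing, and it is
strictly increasing on non-constant orbits.

\subsection{Two null sets}

A \textit{billiard path} is a piecewise linear curve $Q\colon\R\to
\mathbb E\setminus\{0\}$ of unit speed that meets $\Delta$ finitely many times.
Its corners lie on $\Delta$, and at a point of $\Delta_i$ the component of
$\dot Q$ along $\Delta_i$ is continuous; cf.\ \cite{FKM}.

\begin{lemma}\label{lemma/billiard}
The pairs $(a,b)\in\mathcal S_h$ that are the initial and final velocities of a
billiard path form a null set.
\end{lemma}

\begin{proof}
Fix the sequence of subspaces that the path meets; there are countably many
choices. If there is at most one meeting point, then $a$ and $b$ have the same
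projection to some $\Delta_i$, and this defines a null set. Otherwise let
$P_1,\dots,P_k$ be the meeting points. Consecutive ones lie on different
subspaces. Up to scaling, $(P_1,P_2)$ depends on $5$ parameters.

Suppose that $P_l\in\Delta_i$ and the component $v$ of the velocity along
$\Delta_i$ are known, and that $P_{l+1}\in\Delta_j$ is reached after time $t$.
Then $P_{l+1}=\Lambda(P_l+tv)$, where $\Lambda$ is the inverse of the orthogonal
projection $\Delta_j\to\Delta_i$. The equation $\|P_{l+1}-P_l\|^2=t^2$ has
degree at most two in $t$, and its constant term $\|\Lambda P_l-P_l\|^2$ is not
zero. So $P_1$ and $P_2$ leave finitely many choices for the other points.

Given all the points, each of $a$ and $b$ lies on a $2$-sphere. Hence the pairs
$(a,b)$ form a semi-algebraic set of dimension at most $5+2+2=9$.
\end{proof}

Let $\mathcal G\subset L\times L$ be the set of pairs $(s_-,s_+)$ for which some
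regularized zero energy solution has $(s,\nu,w)\to(s_\pm,\pm\nu_0,0)$ as
$t\to\pm\infty$. The first half of the next proof is a spatial version of the
Lagrangian property found in \cite{MMS}.

\begin{lemma}\label{lemma/parabolic}
The set $\mathcal G$ has measure zero.
\end{lemma}

\begin{proof}
Let $\mathcal W^\pm$ be the set of collision-free zero energy states $(q,p)$
that converge in this sense to $L^\pm$ as $t\to\pm\infty$. Let
$\sigma^\pm\colon\mathcal W^\pm\to L$ be the limit triangle. By (F1) and (F4),
$\mathcal W^\pm$ is a countable union of $SO(3)$-invariant analytic manifolds,
on which $\sigma^\pm$ is analytic and equivariant.

Contracting the symplectic form with the generator $(q,-p/2)$ of the scaling we
get the $1$-form
$$\alpha=\langle q,dp\rangle+\tfrac12\langle p,dq\rangle
=r^{1/2}\big(d\nu-\tfrac12\langle w,ds\rangle\big).$$
The flow preserves this generator up to a multiple of the Hamiltonian vector
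field. So on the zero energy level $\alpha$ is invariant and vanishes on that
field.

Transport a vector tangent to a fiber of $\sigma^+$ by the flow in the time
$\tau$. Its $s$- and $w$-components are $O(e^{-\nu_0\tau/3})$, and so are $w$
and $s-s_+$. Since $\nu\,d\nu=dU(s)-\langle w,dw\rangle$ and $s_+$ is a critical
point of $U$ on the sphere, the expression $d\nu-\frac12\langle w,ds\rangle$ is
$O(e^{-2\nu_0\tau/3})$ on this vector. On the other hand,
$r^{1/2}=O(e^{\nu_0\tau/2})$. Hence $\alpha$ vanishes on the fibers of
$\sigma^+$. By time reversal it vanishes on the fibers of $\sigma^-$.

The set $\mathcal W^-\cap\mathcal W^+$ is a countable union of analytic sets,
and hence of analytic manifolds. By Sard's theorem it suffices to show that
$(\sigma^-,\sigma^+)$ is nowhere a submersion on such a manifold. Suppose that
it is one on an open subset, and let $z=(q,p)$ be a point of this subset. For
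$A\in\mathfrak{so}(3)$ choose a tangent vector $\xi$ at $z$ with
$d\sigma^-\xi=0$ and $d\sigma^+\xi=A\sigma^+(z)$. Then $\xi$ is tangent to a
fiber of $\sigma^-$, and $\xi-Az$ is tangent to a fiber of $\sigma^+$. It
follows that
$$0=\alpha(Az)=-\tfrac12\langle p,Aq\rangle\quad\text{for all }A.$$
So the angular momentum vanishes, and by (F1) the triangles $\sigma^\pm(z)$ lie
in one plane. Coplanar pairs have no interior in $L\times L$, whereas a
submersion is open. This is a contradiction.
\end{proof}

\subsection{Finiteness}

Let $q_n$ be scattering solutions with the same pair $(a,b)$. Take a closed
circular cone $\mathcal C$ with axis $b$ and half-angle less than $\pi/3$ that
meets $\Delta$ only at $0$. On $\mathcal C$ we have
$\|\nabla U\|\le C\langle q,b\rangle^{-2}$. Fix $R>8C$, and let $[t_n^+,\infty)$
be the maximal half-line on which $q_n\in\mathcal C$ and $\|q_n\|\ge R$. On this
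half-line
\begin{equation}\label{eq/cone}
\|\dot q_n-b\|\le2C/\langle q_n,b\rangle<\tfrac12.
\end{equation}
Indeed, this follows by integration from $+\infty$ as long as
$\langle\dot q_n,b\rangle\ge\frac12$, and it implies that this condition
persists. In particular, $t_n^+$ is finite. Put $\lambda_n^+=\|q_n(t_n^+)\|$.
Define $t_n^-$ and $\lambda_n^-$ in the same way in the past, with a cone about
$-a$.

\begin{lemma}\label{lemma/large}
If one of the sequences $\lambda_n^\pm$ is unbounded, then $a$ and $b$ are the
initial and final velocities of a billiard path.
\end{lemma}

\begin{proof}
See Appendix~\ref{appendix/billiards}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem/three}]
We exclude the collinear $a$ and $b$, and the null set of
Lemma~\ref{lemma/billiard}. Suppose that $(a,b)$ is joined by infinitely many
distinct orbits $q_n$. By Lemma~\ref{lemma/large} and Eq.~\eqref{eq/cone}, along
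a subsequence the states at the times $t_n^\pm$ converge. The limits belong to a
solution $q^-$ with incoming velocity $a$ and a solution $q^+$ with outgoing
velocity $b$. We continue both through binary collisions.

{\bf Case 1}, one of $q^\pm$ has no triple collision. By (F1) the differences
$t_n^+-t_n^-$ are bounded, and $q^+$ is a time shift of $q^-$. So the orbits
$q_n$ accumulate at a regularized scattering orbit from $a$ to $b$. By (F1) and
Subsection~\ref{subsection/limit}, such orbits form a $10$-dimensional manifold
that is mapped smoothly to $\mathcal S_h$. The pair $(a,b)$ is a critical value
of this map, and hence lies in a null set.

{\bf Case 2}, $q^-$ ends and $q^+$ begins in a triple collision. Since $a$ and
$b$ are not collinear, (F3) gives limit triangles $s_\pm\in L$. We claim that
$(s_-,s_+)\in\mathcal G$.

First we note that
\begin{equation}\label{eq/nu}
\limsup\nu\le\nu_0\quad\text{at any points of the orbits $q_n$ with }r\to0.
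\end{equation}
Indeed, $q^+$ has states with $r>0$, $\dot r>0$ and $\nu$ arbitrarily close to
$\nu_0$. The orbits $q_n$ pass close to each of these states. By convexity of
$r^2$, the points with $r\to0$ come earlier, and $\nu$ is non-decreasing.

The orbits $q_n$ follow $q^-$ into a neighborhood of $L^-$, and they leave it
again. By (F4), along a subsequence the exit points converge to a point of the
unstable fiber of $s_-$, at which $r=0$ and $\nu>-\nu_0$. Rescale $q_n$ so that
$r=1$ at the exit point. The rescaled states converge to the state of a zero
energy solution $\gamma$ with past limit $s_-$.

In the future $\nu$ stays above its initial value along $\gamma$, so by (F3)
there is no triple collision. The rescaled solutions therefore converge to
$\gamma$ on compact intervals, and \eqref{eq/nu} gives $\nu\le\nu_0$ on
$\gamma$. Then $r=O(t^{2/3})$. By (F3) and (F4), $\gamma$ converges to a point
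of $L^+$, with some triangle $s'$.

We apply (F4) once more, now at $L^+$. The exit points of $q_n$ accumulate at a
point $p$ of the unstable fiber of $s'$. Here $\nu(p)>\nu_0$, so $r(p)>0$ by
\eqref{eq/nu}. Each $q_n$ has at most one state with $r=r(p)$ and $\dot r>0$,
and so $p$ lies on $q^+$. Hence $s'=s_+$, which proves the claim.

It remains to count dimensions. The orbits of energy $h$ that end at $L^-$ form
a $5$-dimensional manifold, fibered over $L$ with $2$-dimensional fibers. The
same is true of the orbits that begin at $L^+$. By Lemma~\ref{lemma/parabolic},
the pairs $(q^-,q^+)$ lying over $\mathcal G$ form a null set in the
$10$-dimensional product. The map $(q^-,q^+)\mapsto(a,b)$ is smooth on the open
subset where it is defined. So in this case too $(a,b)$ lies in a null set.
\end{proof}

\section{Discussion}\label{sec/discussion}

We have shown that in $\R^3$, for any masses, the number of scattering orbits
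with given asymptotic velocities is finite almost everywhere if and only if
$N\le3$. For $N\ge4$ finiteness fails on an open set, in every dimension
$d\ge2$. The system as a whole has no bounded motions at positive energy, but a
subsystem can stay bound for an arbitrarily long time. The asymptotic velocities
do not record how many turns it makes.

Two questions are not settled here. We do not obtain generic finiteness for
three bodies in the plane. There all triangles are coplanar, and the last step
of Lemma~\ref{lemma/parabolic} breaks down. Also, our set $\mathcal U$ lies in
the region where two bodies have nearly equal velocities compared with the
others. We do not know how large the set of pairs with infinitely many orbits is
in general.

\appendix

\section{Proof of Lemma~\ref{lemma/estimates}}\label{appendix/estimates}

The positive constants $c$ and $C$ depend only on the masses and on the
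reference motion. Write $J_j=[t_j-\sqrt\eps,\,t_j+\sqrt\eps]$, and note that
$T_j\ge3$.

{\bf Step 1}, the fast bodies. We have $|Z_j(t)-te_j|\le\delta|t|$. The vector
$\rho_j$ is orthogonal to $e_j$, and $c\le|\rho_j|\le C$. The vectors $e_j$ are
pairwise non-parallel. Hence, for small $\delta$ and $\eps$,
\begin{equation}\label{eq/lower}
|z_j|\ge c\Big(\eps+\frac{|t-t_j|}{\eps}\Big),\qquad
|z_k-z_j|\ge c\,\frac{1+|t-t_j|}{\eps}\quad(k\ne j).
\end{equation}
It follows that
\begin{equation}\label{eq/integrals}
\int_\R|f(z_j)|\le C,\qquad\int_{\R\setminus J_j}|f(z_j)|\le C\eps^{3/2},\qquad
\int_\R|R_j|\le C\eps^2.
\end{equation}
Substitute $t=t_j+\eps^2s$. Then $z_j=\eps(\rho_j+se_j+O(\delta|s|))$.
Dropping the last term changes the resulting integrand by at most
$C\delta|s|(1+|s|)^{-3}$. Therefore
\begin{equation}\label{eq/kick}
M_j\int_\R f(z_j)\,dt=M_j\int_\R f(\rho_j+se_j)\,ds+O(\delta)
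=\omega_j+O(\delta),
\end{equation}
where we used $\int_\R f(\rho+se)\,ds=2\rho/|\rho|^2$ for a unit vector
$e\perp\rho$.

{\bf Step 2}, the encounters. Let $t\in J_j$. As long as $x$ is close to $\br$,
the fact that $e_j$ is not parallel to $\br$ gives
\begin{equation}\label{eq/second}
|z_j+x|\ge c\,(1+|t-t_j|/\eps).
\end{equation}
All terms on the right of Eq.~\eqref{eq/pair}, except $M_jf(z_j)$, are then
bounded by $C$. By \eqref{eq/integrals} the velocity stays bounded. So $x$ moves
by $O(\sqrt\eps)$ and does remain close to $\br$ on all of $J_j$. Putting
$P_j(t)=M_j\int_{t_j-\sqrt\eps}^tf(z_j)$, we get
\begin{equation}\label{eq/window}
x=x_j+O(\sqrt\eps),\qquad\dot x=p_j+P_j+O(\sqrt\eps)\qquad\text{on }J_j.
\end{equation}
By \eqref{eq/integrals} and \eqref{eq/kick}, the state at the time
$t_j+\sqrt\eps$ is $\zeta_j'+o(1)$.

{\bf Step 3}, the flights. Now let $t\in(s_{j-1},s_j)\setminus J_j$, so that
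$|t-t_k|\ge|t-t_j|\ge\sqrt\eps$ for all $k$. As long as
\begin{equation}\label{eq/boot}
|x|\le10\,(1+|t-t_j|),
\end{equation}
Eq.~\eqref{eq/lower} gives $|x|\le|z_k|/2$ for all $k$. The non-Keplerian term
$g$ in Eq.~\eqref{eq/pair} then satisfies $\int|g|\le C\eps^{3/2}$.

On the two unbounded intervals, Lemma~\ref{lemma/escape} shows that
\eqref{eq/boot} persists and that
$$\dot x(-\infty)=\beta^-(\zeta_1)+o(1),\qquad
\dot x(+\infty)=\beta^+(\zeta_K')+o(1).$$
The other intervals lie between $J_j$ and $J_{j+1}$ for some $j<K$. In a compact
neighborhood of $\Gamma_j$ we have
$$|\dot I_j|+|\dot\theta_j-1/\Pi(I_j)|\le C|g|.$$
So $I_j$ changes by $O(\eps^{3/2})$, however long the interval is. The solution
stays near $\Gamma_j$, and \eqref{eq/boot} again persists. We obtain
$$I_j(s_j-0)-I_j(s_j+0)=I_j(\zeta_j')-I_j(\zeta_{j+1})+o(1).$$

If $\mathcal B$ is small, then $|\Pi_j/\Pi(I_j)-1|\le1/10$ along these arcs, and
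$|\theta_j|\le1/100$ at the times $t_j+\sqrt\eps$ and $t_{j+1}-\sqrt\eps$.
Integrating $\dot\theta_j$ we find
$$|T_j-\Pi_j\Theta_j|\le T_j/10+\Pi_j/50+o(1)\le T_j/4.$$

{\bf Step 4}, the transfers. By Steps 2 and 3, $\dot x$ is bounded, $x$ does not
vanish, and \eqref{eq/second} holds for all $t\in\R$. Thus
$\int_\R|f(z_j+x)|\le C\eps$. Together with \eqref{eq/integrals} and
\eqref{eq/kick}, this shows that $u_1$, $u_2$ and $V_j-A_j$ are bounded and that
$\widetilde W_j=\omega_j+o(1)$. Since $m_1a_1+m_2a_2=O(\delta)$, we also get
from \eqref{eq/window} that
$$u_1=m_1\sum_{i<j}\omega_i+m_2p_j+P_j+o(1)\qquad\text{on }J_j.$$
Moreover, $\int_\R|V_j\cdot R_j|\le C\eps$. As $P_j$ has bounded variation and
goes from $0$ to $\omega_j+o(1)$, it follows that
$$\widetilde E_j=m_1\int_{J_j}u_1\cdot\dot P_j\,dt+o(1)=E_j(X)+o(1).$$
Collecting the components, we have $\widetilde F=F(X)+o(1)=Y+o(1)$.

{\bf Step 5}, continuity. Fix $\eps$ and $n$, and take a convergent sequence in
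$\mathcal K$. The times $t_j$ and $s_j$ converge, and the paths $z_j$ converge
locally uniformly. By continuous dependence in Eq.~\eqref{eq/pair}, $(x,\dot x)$
converges at every time different from the limits of the $s_j$. So do its
one-sided values at the $s_j$, and the lifts of $\theta_j$. The functions
$f(x)$, $f(z_j)$, $f(z_j+x)$ and $R_j$ are bounded by a fixed multiple of
$(1+t^2)^{-1}$. The dominated convergence theorem completes the proof. \qed

\section{Proof of Lemma~\ref{lemma/large}}\label{appendix/billiards}

By time reversal and passing to a subsequence, we may assume that
$\lambda_n=\lambda_n^-\to\infty$. The curves
$$Q_n(t)=\lambda_n^{-1}q_n(t_n^-+\lambda_nt)$$
solve Newton's equations with the potential $U/\lambda_n$. By the analogue of
Eq.~\eqref{eq/cone}, along a subsequence they converge for $t\le0$ to a line
$Q(0)+ta$. The unit vector $Q(0)$ lies on the boundary of the cone, so this line
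has a distance $\varrho>0$ from the origin. The convergence continues, in $C^1$
on compact intervals, until the line meets $\Delta$.

Suppose that it meets $\Delta_i$ at a point $P\ne0$, with normal speed $c>0$.
Write $Q_n=x+y$ with $y\in\Delta_i$ and $x\perp\Delta_i$. Near $P$ we have
$$\ddot x=-\frac{k\,x}{\lambda_n\|x\|^3}+O(\lambda_n^{-1}),\qquad
\ddot y=O(\lambda_n^{-1})$$
for a constant $k>0$. The energy
$\mathcal E=\frac12\|\dot x\|^2-k/(\lambda_n\|x\|)$ satisfies
$|\dot{\mathcal E}|\le C\|\dot x\|/\lambda_n$.

Fix a small $\eta>0$. When $Q_n$ enters the region $\|x\|\le\eta$, we have
$\mathcal E=c^2/2+o(1)$. As long as $\|x\|\le\eta$, $y$ is near $P$ and
$c^2/4\le\mathcal E\le c^2$, we have for large $n$
$$|\langle x,\dot x\rangle|\le2c\eta,\qquad
\frac{d}{dt}\langle x,\dot x\rangle
=\tfrac12\|\dot x\|^2+\mathcal E+O(\lambda_n^{-1})
\ge\tfrac12\|\dot x\|^2+\frac{c^2}{8}.$$
Hence the elapsed time and $\int\|\dot x\|^2$ are $O(\eta)$. So $y$ stays near
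$P$, while $\mathcal E$ and $\dot y$ change by $o(1)$. Therefore $Q_n$ leaves
the region $\|x\|\le\eta$ after a time $O(\eta)$, with normal speed $c+o(1)$ and
almost the same $\dot y$. It then moves almost linearly until it approaches
another subspace. Let $\eta\to0$ and take a diagonal subsequence. The limit $Q$
continues from $P$ along a ray with the same tangential velocity and the same
normal speed.

Since $P\in\Delta_i$, the product $\langle Q,\dot Q\rangle$ is continuous at
$P$. So $\|Q\|^2=(t-t_*)^2+\varrho^2$ with the same constants on every segment.
In particular $Q$ avoids the origin, and the argument can be repeated. The
projection of $Q$ to the unit sphere has speed $\varrho/\|Q\|^2$, and thus length
at most $\pi$. Consecutive meeting points lie on different subspaces, which make
a positive angle. Hence there are finitely many of them, and $Q$ is a billiard
path with initial velocity $a$.

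By convexity of $\|q_n\|^2$ we have $\min\|q_n\|/\lambda_n^-\to\varrho$. Since
$\lambda_n^+\ge\min\|q_n\|$, also $\lambda_n^+\to\infty$. The same argument in
backward time gives a billiard path with final velocity $b$. After we normalize
the minimal norm to $1$ and the time at which it is attained to $0$, the two
paths are limits of the same sequence. So they coincide. \qed

\end{document}
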